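\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KB}{\mathcal{K}_{\rm B}}
\newcommand{\wire}{\mathbf{W}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cl}{\mathrm{cl}\,}
\newcommand{\cc}{\subset\!\subset}
\newcommand{\bd}{{\rm bd}}
\newcommand{\bk}{{\rm bk}}
\newcommand{\shn}{\overset{\H^n}{\subset}}
\newcommand{\ehn}{\overset{\H^n}{=}}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\mres}{\mathbin{\llcorner}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
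\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title{On the approximation of collapsed soap films by one-sided thickening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Novack proved that, in Gauss's capillarity theory under a homotopic spanning condition, a collapsed film can be approximated by spanning sets of finite perimeter with the same volume and an arbitrarily small excess of energy. We give a short proof. Each compact Lipschitz piece of the collapsed surface is made part of the boundary of an explicit thin set. These sets are chosen independently of one another and combined by symmetric difference. The resulting boundary contains the rectifiable part of the original film, so it spans by inclusion.
\end{abstract}

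\maketitle

\section{Introduction}

This note concerns the capillarity model for soap films of \cite{MSS,KMS1}. A film is a region $E$ of prescribed volume in the complement $\Om$ of a closed wire frame $\wire\subset\R^{n+1}$. Roughly speaking, one studies
\begin{equation}\label{informal}
\inf\{\H^n(\Om\cap\pa E): E\subset\Om,\ |E|=v,\ \pa E\text{ spans }\wire\}\,.
\end{equation}
Two sheets of $\pa E$ may come together along a minimizing sequence. This leads to a relaxed problem for pairs $(K,E)$, where $K$ contains the boundary of $E$ and the remaining, collapsed, part of $K$ is counted twice.

Novack \cite{N} established the following two results:
\begin{enumerate}[label=(\roman*)]
\item spanning pairs can be approximated, at fixed volume and with almost no increase of energy, by spanning sets of finite perimeter (Theorem \ref{thm approx});
\item consequently, relaxation does not lower the infimum, and minimizing sequences of sets give rise to minimizers of the relaxed problem (Theorem \ref{thm equiv}).
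\end{enumerate}
Our purpose is to simplify the proof of (i). In \cite{N}, pieces of the collapsed surface are enclosed in thin neighborhoods. They thereby disappear from the boundary, and most of the work goes into recovering the spanning condition. We keep them on the boundary, using the sets in Figure \ref{fig}, so that the condition is never lost. For films that are smooth outside a closed meager set, this idea is due to King--Maggi--Stuvard \cite[Lemma 3.2]{KMS2}. We show that it can be carried out with no regularity at all.

Section \ref{sec statements} gives the statements and compares our argument with earlier ones. Section \ref{sec prelim} lists the tools, and Section \ref{sec proofs} contains the proofs.

\begin{figure}[h]
\begin{tikzpicture}[scale=1.3]
\filldraw[fill=black!12] (0,0.7)--(1,0)--(2.5,0)--(2.9,0.28)--(3.3,0)--(5,0)--(6,0.7)--cycle;
\draw[line width=2pt] (1,0)--(2.5,0) (3.3,0)--(5,0);
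\node at (4.15,0.37) {$D$};
\node at (1.75,-0.22) {$\Gamma$};
\node at (4.15,-0.22) {$\Gamma$};
\end{tikzpicture}
\caption{The set $D$ of \eqref{def D}, for $f=0$. When its thickness varies, $\Gamma$ stays fixed and the rest of $\pa D$ moves.}\label{fig}
\end{figure}

\section{Statements}\label{sec statements}

\subsection{Spanning and the Plateau problem}
Let $\wire\subset\R^{n+1}$ be closed and $\Om=\R^{n+1}\setminus\wire$. As in \cite{HP,DGM}, a {\bf spanning class} $\C$ is a non-empty family of smooth embeddings $\SS^1\to\Om$, closed under homotopy in $\Om$. Its existence forces $n\geq1$. A {\bf tube} is a set $T=\Phi(\SS^1\times B_1^n)$, where $\Phi:\SS^1\times\cl B_1^n\to\Om$ is a diffeomorphism onto its image and $\Phi(\cdot,0)\in\C$. Its slices are $T[s]=\Phi(\{s\}\times B_1^n)$.

We write $G^{(t)}$ for the points where a Borel set $G$ has Lebesgue density $t$, and $\pa^eG$ for the complement of $G^{(0)}\cup G^{(1)}$. The symbols $\shn$ and $\ehn$ denote inclusion and equality up to $\H^n$-null sets.

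\begin{definition}[Maggi--Novack--Restrepo \cite{MNR}]\label{def span}
A Borel set $S$ is {\bf $\C$-spanning} if for every tube $T$, $\H^1$-a.e.\ $s\in\SS^1$, and $\H^n$-a.e.\ $x\in T[s]$, there is a Borel set $U\subset T$ with
\begin{equation}\label{span}
x\in\pa^eU\qquad\text{and}\qquad T\cap\pa^eU\shn S\cup T[s]\,.
\end{equation}
\end{definition}

In \cite{MNR,N} one asks for a non-trivial partition $\{T_1,T_2\}$ of $T$ with $x\in\pa^eT_1\cap\pa^eT_2$ and $T^{(1)}\cap\pa^eT_1\cap\pa^eT_2\shn S\cup T[s]$. This is \eqref{span} with $U=T_1$. Indeed, $T^{(1)}=T$, the sets $\pa^eT_1$ and $\pa^eT_2$ agree in $T$, and $x\in T\cap\pa^eT_1$ makes the partition non-trivial.

A relatively closed subset of $\Om$ is $\C$-spanning exactly when it meets every curve of $\C$ \cite[Theorem A.1]{MNR}. Thus the Plateau problem of Harrison--Pugh \cite{HP} reads
\[
\ell=\inf\{\H^n(S): S\text{ is relatively closed in $\Om$ and $\C$-spanning}\}\,.
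\]

\subsection{Soap film capillarity model from \cite{KMS1,MNR}}
Let $\KB$ consist of the pairs $(K,E)$ of Borel subsets of $\Om$ such that $E$ has locally finite perimeter in $\Om$ and its reduced boundary satisfies $\Om\cap\pa^*E\shn K$. The model has a boundary version and a bulk version, which we index by $\alpha\in\{\bd,\bk\}$. We call $(K,E)\in\KB$
\[
\text{{\bf $\bd$-admissible} if $K$ is $\C$-spanning},\qquad
\text{{\bf $\bk$-admissible} if $K\cup E^{(1)}$ is $\C$-spanning}.
\]
The collapsed part of $K$ is $K_\bd=K\setminus\pa^*E$ in the first version and $K_\bk=K\cap E^{(0)}$ in the second. The energy is
\[
\F_\alpha(K,E)=P(E;\Om)+2\,\H^n(K_\alpha)\,,
\]
which is the total mass of $\mu_\alpha(K,E)=\H^n\mres(\Om\cap\pa^*E)+2\,\H^n\mres K_\alpha$. A set $E\subset\Om$ with $P(E;\Om)<\infty$ is called $\alpha$-admissible if the pair $(\Om\cap\pa^*E,E)$ is. Problem \eqref{informal} and its relaxation are then
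\begin{align*}
\psi_\alpha(v)&=\inf\{P(E;\Om): E\text{ is $\alpha$-admissible},\ |E|=v\}\,,\\
\Psi_\alpha(v)&=\inf\{\F_\alpha(K,E): (K,E)\text{ is $\alpha$-admissible},\ |E|=v\}\,.
\end{align*}

\subsection{Previous results from \cite{KMS2,N}}
Suppose that $K$ is relatively closed, $E$ is open, and $K$ is a smooth oriented hypersurface outside a closed meager subset. In \cite[Lemma 3.2]{KMS2}, a one-sided normal neighborhood of the collapsed surface is added to $E$ where it lies outside $E$, and removed where it lies inside. The topological boundary of the new set contains $K$.

General pairs in $\KB$ are treated in \cite{N}. In the boundary case, that proof builds mutually separated two-sided neighborhoods by an infinite iteration, with density estimates linking the stages. Spanning is verified at each stage by a degree argument and the theory of essential partitions \cite[Theorems 2.1 and 3.1]{MNR}. It is then carried to the limit by the compactness theorem \cite[Theorem 1.4]{MNR}. We know of no other proof.

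Two recent papers treat related questions. Wellington \cite[Theorem 1.2]{W} proves an analogue of $\psi_\alpha=\Psi_\alpha$ for wet clusters. Carbotti, Cito, La Manna, Pratelli, and Stefani \cite[Theorem A]{CCLPS} use a recursive construction to move one reduced boundary off another, whereas we need to make a reduced boundary contain a given set.

\subsection{Main results}
The next two statements are Theorems 2.3 and 2.4 of \cite{N}. In both, $\wire$ is closed, $\C$ is a spanning class with $\ell<\infty$, and $\alpha\in\{\bd,\bk\}$.

\begin{theorem}[Approximation]\label{thm approx}
Let $(K,E)$ be $\alpha$-admissible, with $\H^n(K)<\infty$ and $|E|>0$. If $\alpha=\bd$, exclude the case $|E|=|\Om|<\infty$. Then for every $\delta>0$ there is an $\alpha$-admissible set $E'$ such that
\[
|E'|=|E|\,,\qquad |E'\Delta E|\leq\delta\,,\qquad P(E';\Om)\leq\F_\alpha(K,E)+\delta\,.
\]
\end{theorem}

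\begin{theorem}[Equivalence and minimality]\label{thm equiv}
Let $0<v<\infty$, with $v\neq|\Om|$ if $\alpha=\bd$. Then $\psi_\alpha(v)=\Psi_\alpha(v)$.

Suppose also that $\wire$ is compact and that $\{E_j\}_j$ is a minimizing sequence for $\psi_\alpha(v)$. Then there is $(K,E)\in\KB$ such that, along a subsequence,
\[
E_j\to E\ \text{ in }L^1_{\rm loc}(\R^{n+1})\,,\qquad \H^n\mres(\Om\cap\pa^*E_j)\weakstar\mu_\alpha(K,E)\ \text{ in }\Om\,.
\]
Moreover, $(K\cup\pa B,E\cup B)$ is a minimizer of $\Psi_\alpha(v)$ for some ball $B$ of volume $v-|E|$, possibly empty, which is disjoint from $K\cup E\cup\wire$.
\end{theorem}

\begin{remark}[The excluded volumes]
The restrictions on the volume are not written in \cite{N}, but the conclusion of Theorem \ref{thm approx} is false in every case we exclude. In those cases, the set that is required to span is empty for any $E'\subset\Om$ with $|E'|=|E|$. The empty set does not span: if $T\cap\pa^eU\shn T[s]$, then $U$ has zero perimeter in the connected open set $T\setminus T[s]$, so it is null or of full measure in $T$, and $T\cap\pa^eU=\varnothing$.
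\end{remark}

Our proof of Theorem \ref{thm approx} needs no iteration, degree argument, essential partitions, or compactness theorem. It rests on Definition \ref{def span} and textbook facts. The hypothesis $\ell<\infty$, and with it \cite[Theorem A.1]{MNR}, enters that proof only when $\alpha=\bk$ and $E$ is a union of components of a disconnected $\Om$.

From \cite{N} we keep the decomposition into compact Lipschitz pieces, the use of symmetric differences (of unions in the bulk case), the choice of parameters outside a countable set, and the correction of volume by a diffeomorphism. What we add is the set \eqref{def D}, and the observation that such sets may overlap one another freely.

\section{Notation and Preliminaries}\label{sec prelim}

\subsection{Notation}
All sets are Borel, $P(G)=P(G;\R^{n+1})$, and ``rectifiable'' means countably $\H^n$-rectifiable. A {\bf Lipschitz piece} is a compact subset of a rotated graph of a Lipschitz function $\R^n\to\R$. If $\H^n(K)<\infty$, then $\RR(K)$ denotes a rectifiable subset of $K$ of largest $\H^n$-measure. By maximality, $M\cap K\shn\RR(K)$ for every rectifiable $M$.

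\subsection{Preliminaries}
We use the following standard facts.
\begin{enumerate}[label=(\alph*)]
\item If $G$ has locally finite perimeter in an open set $O$, then $O\cap\pa^*G$ is rectifiable, $O\cap\pa^*G\ehn O\cap\pa^eG$, and $P(G;O)=\H^n(O\cap\pa^eG)$ \cite[Theorems 3.59 and 3.61]{AFP}. If $\H^n(\pa^eG)<\infty$, then $G$ has finite perimeter \cite[4.5.11]{F}.
\item A rectifiable set of finite $\H^n$-measure is the union of an $\H^n$-null set and countably many disjoint Lipschitz pieces. This follows from \cite[Proposition 2.76]{AFP} and inner regularity.
\item By the definition of density, $\pa^e(A\cup B)$, $\pa^e(A\setminus B)$, and $\pa^e(A\Delta B)$ lie in $\pa^eA\cup\pa^eB$. In particular, perimeter is subadditive under $\cup$ and $\Delta$. Writing $A=(A\Delta B)\Delta B$, we also get
\begin{equation}\label{survive}
\pa^eA\setminus\pa^eB\subset\pa^e(A\Delta B)\,.
\end{equation}
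\end{enumerate}
Two properties of spanning can be read off from Definition \ref{def span}.
\begin{enumerate}[label=(\alph*),resume]
\item If $S$ is $\C$-spanning and $\Om\cap S\shn S'$, then $S'$ is $\C$-spanning.
\item The flow $g_t$ of a field $X\in C_c^\infty(\Om;\R^{n+1})$ preserves spanning and admissibility. Indeed, $g_{-t}$ maps tubes to tubes because $\C$ is closed under homotopy, and diffeomorphisms preserve $\H^n$-null sets and points of density $0$ and $1$.
\end{enumerate}

The unrectifiable part of $K$ plays no role in spanning. This is known \cite[Lemma 2.2 and Theorem 3.1]{MNR}, and we include a direct proof.

\begin{lemma}\label{lem rect}
If $(K,E)$ is $\alpha$-admissible and $\H^n(K)<\infty$, then $(\RR(K),E)$ is $\alpha$-admissible.
\end{lemma}

\begin{proof}
Put $R=\RR(K)$. By (a), $\Om\cap\pa^eE\shn R$, so $(R,E)\in\KB$. We show that $R\cup E^{(1)}$ spans if $K\cup E^{(1)}$ does. The boundary case follows by applying this to $(K,\varnothing)$.

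Let $U$ satisfy \eqref{span} with $S=K\cup E^{(1)}$. By (c), $x$ lies in $\pa^e(U\cap E)$ or in $\pa^e(U\setminus E)$. It therefore suffices to check that both $U\cap E$ and $U\setminus E$ satisfy the inclusion in \eqref{span} with $S=R\cup E^{(1)}$. For the first set,
\[
T\cap\pa^e(U\cap E)\subset T\setminus E^{(0)}\shn R\cup E^{(1)}\,.
\]
For the second,
\[
T\cap\pa^e(U\setminus E)\subset\big(T\cap(\pa^eU\cup\pa^eE)\big)\setminus E^{(1)}\shn K\cup T[s]\,.
\]
The rest of $\pa^e(U\setminus E)$ lies in $\pa T$. Hence $\pa^e(U\setminus E)$ has finite $\H^n$-measure, and it is rectifiable by (a). We may thus replace $K$ by $R$ in the last display.
\end{proof}

The following special case of the compactness theorem of \cite{MNR} is used only for the statement on minimizing sequences in Theorem \ref{thm equiv}.

\begin{theorem}[{\cite[Theorem 1.4]{MNR}}]\label{thm compact}
Let $E_j$ be $\alpha$-admissible sets with $\sup_jP(E_j;\Om)<\infty$. Suppose that $E_j\to E\subset\Om$ in $L^1_{\rm loc}(\Om)$ and $\H^n\mres(\Om\cap\pa^*E_j)\weakstar\mu$ in $\Om$. Then there is a set $K$ such that $(K,E)$ is $\alpha$-admissible and $\mu\geq\mu_\alpha(K,E)$.
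\end{theorem}

\section{Proofs of the Approximation and Equivalence Theorems}\label{sec proofs}

\subsection{Proof of Theorem \ref{thm approx}}
The main task is to find, for each $\e>0$, an $\alpha$-admissible set $G$ with
\begin{equation}\label{goal}
|G\Delta E|\leq\e\,,\qquad P(G;\Om)\leq\F_\alpha(K,E)+\e\,.
\end{equation}
Step zero explains why this suffices when $P(E;\Om)>0$. Steps one to three construct $G$, and step four treats the case $P(E;\Om)=0$.

\begin{proof}
By Lemma \ref{lem rect} we may assume that $K$ is rectifiable, since passing to $\RR(K)$ does not increase the energy.

\medskip
\noindent\textit{Step zero: fixing the volume.}
Suppose that $P(E;\Om)>0$ and that sets $G$ as in \eqref{goal} exist. If $|E|=\infty$, take $E'=G$ with $\e=\delta$. Otherwise choose $X\in C_c^\infty(\Om;\R^{n+1})$ with $\int_E\operatorname{div}X>0$, and let $g_t$ be its flow. This integral is the derivative of $|g_t(E)|$ at $t=0$, so $|g_{-\sigma}(E)|<|E|<|g_\sigma(E)|$ for small $\sigma>0$. If $\e$ is small in terms of $\sigma$, then also $|g_{-\sigma}(G)|<|E|<|g_\sigma(G)|$. Hence $E'=g_t(G)$ has volume $|E|$ for some $|t|<\sigma$. It is admissible by (e), and
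\[
P(E';\Om)\leq(\operatorname{Lip}g_t)^n\,P(G;\Om)\,,\qquad
|E'\Delta E|\leq(\operatorname{Lip}g_t)^{n+1}\e+|g_t(E)\Delta E|\,.
\]
As $t\to0$, we have $\operatorname{Lip}g_t\to1$ and $|g_t(E)\Delta E|\to0$. Taking $\sigma$ and then $\e$ small gives the theorem.

\medskip
\noindent\textit{Step one: thickening one piece.}
We claim that for every Lipschitz piece $\Gamma\subset K$ and every $\eta>0$ there is an open set $D\subset\Om$ with
\begin{equation}\label{piece}
|D|\leq\eta\,,\qquad P(D)\leq2\,\H^n(\Gamma)+\eta\,,\qquad K\cap\pa^eD\ehn\Gamma\,.
\end{equation}
If $\Gamma=\varnothing$, take $D=\varnothing$. Otherwise, after a rotation, $\Gamma$ is the graph of an $L$-Lipschitz function $f:\R^n\to\R$ over a compact set $A$. Let $d=\operatorname{dist}(\cdot,A)$ and $A_r=\{d\leq r\}$. The compact sets $A_r$ decrease to $A$ as $r\downarrow0$. We can therefore fix $r>0$ so that the graph of $f$ over $A_r$ lies in $\Om$ and has area less than $\H^n(\Gamma)+\eta/2$. For $\tau>0$, set
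\begin{equation}\label{def D}
D=\{(y,z)\in\R^n\times\R:\ \tau\,d(y)<z-f(y)<\tau\,r\}\,.
\end{equation}
Then $\pa D$ lies in the union of the graphs of $f+\tau d$ and $f+\tau r$ over $A_r$. Since $|\nabla d|\leq1$,
\[
|D|\leq\tau\,r\,\H^n(A_r)\,,\qquad
P(D)\leq\H^n(\pa D)\leq2\int_{A_r}\sqrt{1+|\nabla f|^2}\,dy+\tau\,\H^n(A_r)\,.
\]
So $D\subset\Om$ and the two inequalities in \eqref{piece} hold for all small $\tau$.

Near a point $(y_0,z_0)\in\Gamma$, the set $D$ contains the cone $\{z-z_0>(L+\tau)|y-y_0|\}$, because $d(y)\leq|y-y_0|$. It misses the opposite cone, which lies below the graph of $f$. Hence $\Gamma\subset\pa^eD$.

Finally, the graphs of $f+\tau r$ are pairwise disjoint as $\tau$ varies, and so are the graphs of $f+\tau d$ over $A_r\setminus A$. Since $\H^n(K)<\infty$, only countably many of these graphs meet $K$ in positive measure. Thus $K\cap\pa D\shn\Gamma$ for all but countably many $\tau$, and the claim follows.

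\medskip
\noindent\textit{Step two: the boundary case.}
For either value of $\alpha$, use (b) to write $K_\alpha\ehn\bigcup_{m\geq1}\Gamma_m$, with disjoint and possibly empty Lipschitz pieces $\Gamma_m\subset K_\alpha$. Apply step one to each $\Gamma_m$ with $\eta=2^{-m}\e$. The resulting sets $D_m$ satisfy
\begin{equation}\label{sums}
\sum_m|D_m|\leq\e\,,\qquad P(E;\Om)+\sum_mP(D_m)\leq\F_\alpha(K,E)+\e<\infty\,.
\end{equation}

Now let $\alpha=\bd$, and put
\[
G_k=E\,\Delta\,D_1\,\Delta\cdots\Delta\,D_k\,.
\]
Since $\sum_m|D_m|<\infty$, there is $G\subset\Om$ with $|G_k\Delta G|\to0$. By \eqref{sums}, subadditivity, and the lower semicontinuity of perimeter, $G$ satisfies \eqref{goal}. In the same way,
\begin{equation}\label{tail}
P(G_k\Delta G)\leq\liminf_{j\to\infty}P(D_{k+1}\Delta\cdots\Delta D_j)\leq\sum_{m>k}P(D_m)\,.
\end{equation}

Consider the disjoint union $S_k=(\Om\cap\pa^*E)\cup\Gamma_1\cup\dots\cup\Gamma_k$. We have $S_k\shn K$ and $K\cap\pa^eD_m\ehn\Gamma_m$. So $\H^n$-a.e.\ point of $S_k$ lies in exactly one of the sets $\pa^eE,\pa^eD_1,\dots,\pa^eD_k$, and therefore in $\pa^eG_k$ by (c). Using \eqref{survive} and \eqref{tail}, we obtain
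\[
\H^n(S_k\setminus\pa^eG)\leq\H^n(\pa^eG_k\setminus\pa^eG)\leq P(G_k\Delta G)\longrightarrow0\qquad\text{as }k\to\infty\,.
\]
The sets $S_k$ increase to $K$, up to an $\H^n$-null set. Hence $K\shn\Om\cap\pa^*G$, and $G$ is $\bd$-admissible by (d).

\medskip
\noindent\textit{Step three: the bulk case.}
Let $\alpha=\bk$, take $D_m$ as in \eqref{sums}, and put $G=E\cup\bigcup_mD_m$. Subadditivity and lower semicontinuity again give \eqref{goal}. Since $G$ contains $E$ and each $D_m$, it does not have density zero at any point of $E^{(1)}$, $\pa^eE$, or $\pa^eD_m$. These sets cover $K\cup E^{(1)}$ up to an $\H^n$-null set. Thus
\[
\Om\cap(K\cup E^{(1)})\shn\Om\setminus G^{(0)}\shn G^{(1)}\cup(\Om\cap\pa^*G)\,,
\]
and $G$ is $\bk$-admissible by (d). The theorem is now proved when $P(E;\Om)>0$.

\medskip
\noindent\textit{Step four: the case $P(E;\Om)=0$.}
Here $E$ is a union of components of $\Om$, up to a Lebesgue null set. If $|E|=\infty$, take $E'=G$ as before. If $|E|=|\Om|<\infty$, then $\alpha=\bk$ and $\Om\subset E^{(1)}$, so $E'=E$ works. In the remaining case $0<|E|<|\Om|$, so $E$ fills some component $\Om'$ and misses another component $\Om''$. Take balls $B'\cc\Om'$ and $B''\cc\Om''$ of equal radius, and set
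\[
\tilde E=(E\setminus B')\cup B''\,,\qquad\tilde K=K\cup\pa B'\cup\pa B''\,.
\]
If $\alpha=\bd$, this pair is admissible by (d). If $\alpha=\bk$, use $\ell<\infty$ to find a relatively closed $\C$-spanning set $S$ with $|S|=0$, and choose $B'\cc\Om'\setminus S$. Then $\tilde K\cup\tilde E^{(1)}$ contains $S$ within $\Om'$ and contains $K\cup E^{(1)}$ within every other component. Each tube lies in a single component, so the pair is again admissible.

We have $|\tilde E|=|E|$, $P(\tilde E;\Om)>0$, $|\tilde E\Delta E|=2|B'|$, and
\[
\F_\alpha(\tilde K,\tilde E)\leq\F_\alpha(K,E)+2P(B')+2\,\H^n(K\cap B')\,.
\]
The errors vanish as the balls shrink to their centers. We conclude by applying the case already proved to $(\tilde K,\tilde E)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm equiv}}
For completeness we deduce the second theorem from the first. The treatment of volume loss follows the outline in \cite{N} and \cite[Theorem 6.2]{MNR}, and we claim no novelty for it.

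\begin{proof}
When $\alpha=\bk$, we always remove $K\cap E^{(1)}$ from $K$. This changes neither admissibility nor $\mu_\bk(K,E)$. For both values of $\alpha$ we then have $\H^n(K)\leq\F_\alpha(K,E)$. So Theorem \ref{thm approx} applies to every competitor of finite energy for $\Psi_\alpha(v)$, and gives $\psi_\alpha(v)\leq\Psi_\alpha(v)$. The opposite inequality holds by definition.

Now let $\wire$ be compact. Then $\Psi_\alpha(v)<\infty$: test it with $(S\cup\pa B,B)$, where $S$ is a spanning set of finite measure and $B\cc\Om$ is a ball of volume $v$. Along a subsequence, $E_j\to E\subset\Om$ almost everywhere, hence in $L^1_{\rm loc}(\R^{n+1})$, and $\H^n\mres(\Om\cap\pa^*E_j)\weakstar\mu$ in $\Om$. Let $K$ be given by Theorem \ref{thm compact}. Put $w=v-|E|\geq0$, and let $I(u)$ denote the perimeter of a ball of volume $u$.

\medskip
\noindent\textit{Step one: a lower bound.}
Let $\wire\subset B_\rho=B_\rho(0)$. Apply the isoperimetric inequality to $E_j\setminus B_r$ and average over $r\in(\rho,\rho+1)$. This gives
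\[
I(v-|E_j\cap B_{\rho+1}|)\leq P(E_j;\Om\setminus B_\rho)+|E_j\cap(B_{\rho+1}\setminus B_\rho)|\,.
\]
Adding $P(E_j;\Om\cap B_\rho)$ to both sides, and letting $j\to\infty$ and then $\rho\to\infty$, we get
\begin{equation}\label{lower}
\mu(\Om)+I(w)\leq\psi_\alpha(v)=\Psi_\alpha(v)\,.
\end{equation}

\medskip
\noindent\textit{Step two: an upper bound.}
Every $\alpha$-admissible pair $(K',E')$ with $|E'|\leq v$ satisfies
\begin{equation}\label{upper}
\Psi_\alpha(v)\leq\F_\alpha(K',E')+I(v-|E'|)\,.
\end{equation}
To see this, assume that the energy is finite and $|E'|<v$. Take a distant ball $B$ for which $E''=E'\cup B$ has volume $v$. The pair $(K'\cup(\Om\cap\pa^*E''),E'')$ is admissible by (d), and its energy is at most $\F_\alpha(K',E')+P(B)+2P(E';\cl B)$. As the center of $B$ tends to infinity, $|B|\to v-|E'|$ and $P(E';\cl B)\to0$. This proves \eqref{upper}.

Combining \eqref{lower}, \eqref{upper}, and $\mu\geq\mu_\alpha(K,E)$, we find
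\begin{equation}\label{equal}
\mu=\mu_\alpha(K,E)\,,\qquad\Psi_\alpha(v)=\F_\alpha(K,E)+I(w)\,.
\end{equation}
If $w=0$, the proof is complete.

\medskip
\noindent\textit{Step three: placing the ball when $w>0$.}
By \eqref{equal}, the pair $(K,E)$ minimizes the right side of \eqref{upper}. Comparison with $(\RR(K),E)$, which is admissible by Lemma \ref{lem rect}, shows that $K$ is rectifiable. Comparison with $(g_t(K),g_t(E))$, for $g_t$ as in (e) and $|t|$ small, gives
\[
\int\operatorname{div}^KX\,d\mu=I'(w)\int_{\Om\cap\pa^*E}X\cdot\nu_E\,d\H^n\qquad\text{for all }X\in C_c^\infty(\Om;\R^{n+1})\,,
\]
where $\operatorname{div}^K$ is the tangential divergence and $\nu_E$ is the outer normal. Thus $\mu$ is the weight of an integral varifold in $\Om$ with mean curvature bounded by $I'(w)$. The monotonicity formula \cite[\S17]{S} yields $\mu(B_1(x))\geq c>0$ for all $x\in\operatorname{spt}\mu$ with $B_1(x)\cc\Om$.

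Since $\mu$ is finite, it follows that $\wire\cup\operatorname{spt}\mu\subset B_\rho$ for some $\rho$. The exterior of $B_\rho$ is connected and has infinite volume, and $E$ has no perimeter there, so $|E\setminus B_\rho|=0$. After removing an $\H^n$-null set from $K$ and a Lebesgue null set from $E$, we have $K\cup E\subset B_\rho$. By \eqref{equal}, any ball $B$ of volume $w$ at positive distance from $B_\rho$ has the required properties.
\end{proof}

\end{document}
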